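\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HC}{H(\C)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bmx}{\mathcal{B}_M(X)}
\newcommand{\sot}{\textnormal{\texttt{SOT}}}

\title[Typicality of hypercyclic algebras: a short proof]{A short proof that a typical operator on the entire functions admits a hypercyclic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandre, Gilmore and Grivaux proved that in certain Polish spaces of operators on the algebra $\HC$ of entire functions, a typical operator admits a hypercyclic algebra. We give a short and elementary proof of this theorem, based on an explicit finite rank operator and the binomial formula. It removes two of the four original hypotheses and weakens the other two. The same construction proves their theorem on the algebras $\ell_p(\N)$ and $c_0(\N)$.
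\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give a direct proof of a theorem of Alexandre, Gilmore and Grivaux \cite{AGG}, according to which most operators on the algebra of entire functions, in the sense of Baire category, admit a hypercyclic algebra.

Let $T$ be a continuous linear operator on a topological algebra $X$. A vector $x\in X$ is \emph{hypercyclic} for $T$ if $\{T^nx\,;\,n\ge0\}$ is dense in $X$. A \emph{hypercyclic algebra} for $T$ is a nonzero subalgebra of $X$, not necessarily unital, all of whose nonzero elements are hypercyclic. On the algebra $\HC$ of entire functions, translations have no such algebra \cite{ACPS}, while differentiation has one, as was shown by Bayart and Matheron \cite[Chapter 8]{BM} and by Shkarin \cite{Shk}. Convolution operators and weighted shifts were later treated in \cite{Bay,BCP,BP,FGE}, among other works. Recently, Costa Jr.\ and Rocha \cite{CR} showed that every separable infinite-dimensional Fr\'echet algebra carries some operator with a hypercyclic algebra.

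We are concerned here with how common such operators are. A property is \emph{typical} in a Polish space if it holds on a comeager subset. We give sets of operators the topology of pointwise convergence, denoted by \sot. For typical properties of Banach space operators, see \cite{EM,GMM1,GMM2} and the recent paper \cite{LL}. The following setting for $\HC$ was introduced in \cite{AGG}. The topology of locally uniform convergence is defined by the norms
\[
N_j(f)=\sum_{i\ge0}|a_i|\,j^i,\qquad f=\sum_{i\ge0}a_iz^i,\quad j\ge1 .
\]
Given positive real numbers $(M_j)_{j\ge1}$ and positive integers $(k_j)_{j\ge1}$, let $\cL=\cL_{(M_j),(k_j)}$ be the set of linear maps $T\colon\HC\to\HC$ such that
\[
N_j(Tf)\le M_j\,N_{k_j}(f)\qquad\text{for all } j\ge1\text{ and } f\in\HC .
\]
These maps are continuous, and $(\cL,\sot)$ is a Polish space. Our main result is the following.

\begin{theorem}\label{main}
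Suppose that $M_j\ge1$ and $k_j\ge j+1$ for every $j\ge1$. Then a typical $T\in(\cL,\sot)$ admits a hypercyclic algebra. More precisely, for a typical $T$, the functions which generate a hypercyclic algebra for $T$ form a comeager subset of $\HC$.
\end{theorem}

This contains \cite[Theorem 1.1]{AGG}, where the first assertion is proved under four hypotheses:
\begin{enumerate}
\item[(i)] $j^\alpha=o(M_j)$ as $j\to\infty$, for every $\alpha\ge1$;
\item[(ii)] $M_j\ge j+1$ for every $j$;
\item[(iii)] $k_j\ge j+2$ for every $j$;
\item[(iv)] $M_1<k_1$, and $k_j\ge k_1$ for every $j$.
\end{enumerate}
Thus (i) and (iv) can be dropped, and (ii) and (iii) can be relaxed.

The proof in \cite{AGG}, which is the only earlier one known to us, exhibits a dense family of operators each of which admits a hypercyclic algebra. It first approximates an arbitrary element of $\cL$ by a nilpotent operator, and adds a multiple of a power of the derivative. It then finds the eigenvectors of the sum by solving a differential equation, proves that they span a dense subspace, and adapts the eigenvector method of Bayart \cite{Bay}.

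We need none of these steps, and accordingly we do not recover that explicit family. Baire's theorem lets us satisfy one open condition at a time, with an operator built for that condition alone. If a nonconstant polynomial $p$ is perturbed by a small monomial of high degree, the first order terms in the powers of the perturbed function are governed by the polynomials $1,2p,3p^2,\dots$, which are \emph{linearly independent}. A weighted backward shift multiplies these terms by $n!$ in $n$ steps, and a single block of the matrix of the operator can then send each of them to a prescribed target. Since $n!$ outgrows the powers of any fixed matrix, this block is small, whatever the operator being approximated.

The same construction gives a short proof of the second result of \cite{AGG}. We write $\bmx$ for the set of operators of norm at most $M$ on a Banach space $X$.

\begin{theorem}[{\cite[Theorem 1.2]{AGG}}]\label{second}
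Let $X$ be one of the complex spaces $\ell_p(\N)$, $1\le p<\infty$, or $c_0(\N)$, with the coordinatewise product, and let $M>1$. Then a typical $T\in(\bmx,\sot)$ admits a hypercyclic algebra.
\end{theorem}

Several of our ingredients are borrowed. Producing a generator by applying Baire's theorem to its powers is the method of \cite[Chapter 8]{BM}, developed in \cite{BP,BCP}. Perturbing a polynomial by terms of high degree and expanding its powers is the usual approach to the differentiation operator \cite{ACPS,BM}. Completing a finite truncation of an operator by a block backward shift comes from \cite[Proposition 2.10]{GMM1} and \cite{AGG}. In \cite{AGG} one also finds operators which depend on the open condition (for $\ell_p$ and $c_0$), and a matrix block chosen to cancel the iterates of a truncation (in the nilpotent approximation). Our contribution is the choice of the block $C_n$ in Section \ref{sec:density}, which controls all the required powers at once.

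Section \ref{sec:polish} describes the topology of $\cL$. Section \ref{sec:density} contains the construction, and Theorem \ref{main} is deduced from it in Section \ref{sec:proof}. These three sections are self-contained. Theorem \ref{second} is proved in Section \ref{sec:lp}.

\section{The Polish space of operators}\label{sec:polish}

The facts in this section are routine and appear, in slightly different form, in \cite{AGG}. For $i\ge0$, set
\[
K_i=\{g\in\HC\,;\,N_j(g)\le M_jk_j^i\text{ for every }j\ge1\}.
\]

\begin{proposition}\label{polish}
\leavevmode
\begin{enumerate}
\item[(a)] The map $T\mapsto(Tz^i)_{i\ge0}$ is a homeomorphism from $(\cL,\sot)$ onto $\prod_{i\ge0}K_i$. In particular, $(\cL,\sot)$ is Polish.
\item[(b)] For all $n\ge1$ and $f\in\HC$, the map $T\mapsto T^nf$ is continuous on $\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map in (a) is continuous and takes its values in $\prod_iK_i$. It is injective because polynomials are dense. It is onto because, if $g_i\in K_i$ for all $i$, the formula $T(\sum a_iz^i)=\sum a_ig_i$ defines an element of $\cL$.

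Now let $T_\nu,T\in\cL$ satisfy $T_\nu z^i\to Tz^i$ for every $i$, and let $f_\nu\to f$ in $\HC$. For every polynomial $q$,
\[
N_j(T_\nu f_\nu-Tf)\le M_jN_{k_j}(f_\nu-q)+N_j(T_\nu q-Tq)+M_jN_{k_j}(q-f).
\]
The right-hand side tends to $2M_jN_{k_j}(f-q)$, which can be made arbitrarily small by the choice of $q$. Hence $T_\nu f_\nu\to Tf$. Taking $f_\nu=f$ shows that the inverse of the map in (a) is continuous, and induction on $n$ gives (b). Finally, each $K_i$ is closed in $\HC$, so $\prod_iK_i$ is Polish.
\end{proof}

\section{A density result in $\cL$}\label{sec:density}

\begin{proposition}\label{key}
Suppose that $M_j\ge1$ and $k_j\ge j+1$ for every $j\ge1$. Let $\cV\subseteq\cL$ and $U,V_1,\dots,V_m\subseteq\HC$ be nonempty open sets. Then there exist $T\in\cV$, $u\in U$ and $n\ge1$ such that
\[
T^n(u^s)\in V_s\qquad\text{for } s=1,\dots,m .
\]
\end{proposition}

\begin{proof}
Choose $A\in\cV$, a nonconstant polynomial $p\in U$, and polynomials $v_s\in V_s$. For $d\ge1$, let $E$ be the space of polynomials of degree less than $d$, normed by $N_1$. Let $P\colon\HC\to E$ be the truncation of Taylor series, and let $B\colon E\to E$ be the restriction of $PA$.

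By Proposition \ref{polish}(a), $\cV$ contains every $T\in\cL$ which is close enough to $A$ on a certain finite set of monomials. Moreover $PAz^i\to Az^i$ as $d\to\infty$, for each $i$. We can therefore fix $d$ so large that $E$ contains $p,\dots,p^m,v_1,\dots,v_m$, and that
\begin{equation}\label{nbhd}
\text{every $T\in\cL$ which agrees with $B$ on $E$ belongs to $\cV$.}
\end{equation}

\smallskip
\emph{The construction.} The polynomials $sp^{s-1}$, $1\le s\le m$, have distinct degrees, so they are linearly independent. Fix a complement of their span in $E$. For $n\ge2$, let $C_n\colon E\to E$ be the linear map which vanishes on this complement and satisfies
\begin{equation}\label{Cn}
C_n(sp^{s-1})=\frac{v_s-B^n(p^s)}{\sqrt{n!}},\qquad s=1,\dots,m .
\end{equation}
The numerators are $O(1+\|B\|^n)$, so $\|C_n\|\to0$ as $n\to\infty$.

Every entire function can be written uniquely as $f=\sum_{l\ge0}z^{ld}f_l$ with $f_l\in E$. Define
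\[
T_nf=Bf_0+C_nf_1+\sum_{l=2}^{n}l\,z^{(l-1)d}f_l
\qquad\text{and}\qquad
u_n=p+\frac{z^{nd}}{\sqrt{n!}}\,.
\]
Since $N_j(u_n-p)=j^{nd}/\sqrt{n!}\to0$ for every $j$, we have $u_n\in U$ for large $n$.

\smallskip
\emph{The operator $T_n$ belongs to $\cV$ for large $n$.} Suppose that $\|C_n\|\le1$. The operator $T_n$ is continuous and agrees with $B$ on $E$. By \eqref{nbhd} and Proposition \ref{polish}(a), it suffices to check that $N_j(T_nz^i)\le M_jk_j^i$ for all $i\ge0$ and $j\ge1$. Let $l$ be the integer with $ld\le i<(l+1)d$. If $l>n$, then $T_nz^i=0$. Otherwise,
\[
N_j(T_nz^i)=
\begin{cases}
N_j(PAz^i)\le N_j(Az^i)\le M_jk_j^i & \text{if } l=0,\\[2pt]
N_j(C_nz^{i-d})\le j^{d-1}N_1(C_nz^{i-d})\le j^{d-1}\le (j+1)^i & \text{if } l=1,\\[2pt]
l\,j^{i-d}\le i\,j^{i-1}\le (j+1)^i & \text{if } 2\le l\le n.
\end{cases}
\]
As $(j+1)^i\le M_jk_j^i$, the required inequality holds in every case.

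\smallskip
\emph{The powers of $u_n$ reach their targets.} Let $1\le s\le m$. By the binomial formula,
\[
u_n^s=p^s+\frac{z^{nd}}{\sqrt{n!}}\,sp^{s-1}+z^{2nd}h
\]
for some polynomial $h$. The last term is annihilated by $T_n$, because $2n>n$. For $q\in E$, the definition of $T_n$ gives $T_n^nq=B^nq$ and $T_n^{n-1}(z^{nd}q)=n!\,z^dq$, whence $T_n^n(z^{nd}q)=n!\,C_nq$. By \eqref{Cn},
\[
T_n^n(u_n^s)=B^n(p^s)+\sqrt{n!}\;C_n(sp^{s-1})=v_s .
\]
So $T=T_n$ and $u=u_n$ have the required properties when $n$ is large.
\end{proof}

\section{Typical operators admit a hypercyclic algebra: proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=\HC$, and fix a countable basis $\mathcal{U}$ of nonempty open subsets of $X$. For $T\in\cL$ and a finite sequence $\mathbf V=(V_1,\dots,V_m)$ of elements of $\mathcal U$, set
\[
O(T,\mathbf V)=\bigcup_{n\ge1}\{u\in X\,;\,T^n(u^s)\in V_s\text{ for }s=1,\dots,m\}.
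\]
This is an open subset of $X$. For each $U\in\mathcal U$ and each $\mathbf V$, the set
\[
\{T\in\cL\,;\,O(T,\mathbf V)\cap U\ne\varnothing\}
\]
is open by Proposition \ref{polish}(b) and dense by Proposition \ref{key}. The intersection $\cG$ of these countably many sets is a dense $G_\delta$ subset of $\cL$.

Fix $T\in\cG$. Every $O(T,\mathbf V)$ is then open and dense, so $\bigcap_{\mathbf V}O(T,\mathbf V)$ is a dense $G_\delta$ subset of $X$. Let $u$ belong to it. For every $m\ge1$, the set
\[
\bigl\{\bigl(T^n(u),T^n(u^2),\dots,T^n(u^m)\bigr)\,;\,n\ge1\bigr\}
\]
is dense in $X^m$. If $a_1,\dots,a_m\in\C$ are not all zero, the continuous surjection $(x_1,\dots,x_m)\mapsto\sum_sa_sx_s$ from $X^m$ onto $X$ maps this set into the orbit of $\sum_sa_su^s$. That orbit is therefore dense. Hence $u\neq0$, and every nonzero element of the algebra generated by $u$ is hypercyclic for $T$.
\end{proof}

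\begin{remark}
Neither hypothesis of Theorem \ref{main} can be omitted. If $M_j=1$ and $k_j=j$ for some $j$, then every $T\in\cL$ is a contraction for $N_j$, and none is hypercyclic. If $k_j=j+1$ and $M_j=e^{-j}$ for all $j$, then every $T\in\cL$ satisfies $N_1(Tz^i)\le N_j(Tz^i)\le e^{-j}(j+1)^i$ for all $i$ and $j$, so that $\cL=\{0\}$.
\end{remark}

\section{Proof of Theorem \ref{second}}\label{sec:lp}

\begin{proof}[Proof of Theorem \ref{second}]
For a separable Banach space $X$, the ball $(\bmx,\sot)$ is Polish (see \cite[Lemma 3.1]{GMM2}). The maps $T\mapsto T^nx$ are continuous on it, since $\|Ty-Ax\|\le M\|y-x\|+\|(T-A)x\|$. The argument of Section \ref{sec:proof} thus applies once we prove the conclusion of Proposition \ref{key} for nonempty open sets $\cV\subseteq\bmx$ and $U,V_1,\dots,V_m\subseteq X$.

Choose $A\in\cV$ with $\|A\|<M$, finitely supported vectors $v_s\in V_s$, and a finitely supported $x\in U$ whose coordinates take at least $m$ distinct nonzero values. By Vandermonde's determinant, $x,x^2,\dots,x^m$ are linearly independent. Let $E$ be the span of the first $d$ basis vectors, let $P$ be the coordinate projection onto $E$, and let $B=PA|_E$. On $\bmx$, the \sot\ is the topology of convergence on each basis vector. As before, we can fix $d$ so large that $x,v_1,\dots,v_m\in E$ and that every $T\in\bmx$ which agrees with $B$ on $E$ belongs to $\cV$.

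Cut each $y\in X$ into consecutive blocks of length $d$, and write $y=(y_0,y_1,\dots)$ with $y_l\in E$. Let
\[
u_n=(x,0,\dots,0,\eta x,0,\dots),
\]
where $\eta x$ is the block of index $n\ge1$. Since $\|u_n-x\|=\eta\|x\|$, we can fix $\eta>0$ such that $u_n\in U$ for all $n$. Let $C_n\colon E\to E$ be the linear map which vanishes on a fixed complement of the span of $x,\dots,x^m$ and satisfies
\[
C_n(x^s)=\frac{v_s-B^n(x^s)}{\eta^sM^{n-1}},\qquad s=1,\dots,m.
\]
Then $\|C_n\|\to0$, because $\max(1,\|B\|)<M$. Define
\[
T_ny=(By_0+C_ny_1,\;My_2,\;My_3,\;\dots).
\]
For large $n$ we have $\|B\|+\|C_n\|\le M$, so $\|By_0+C_ny_1\|\le M\max(\|y_0\|,\|y_1\|)$. It follows that $\|T_n\|\le M$, and hence that $T_n\in\cV$. Finally, $u_n^s=(x^s,0,\dots,0,\eta^sx^s,0,\dots)$, so
\[
T_n^n(u_n^s)=B^n(x^s)+\eta^sM^{n-1}C_n(x^s)=v_s,\qquad s=1,\dots,m. \qedhere
\]
\end{proof}

\end{document}
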